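# Dirty Paper Coding Gains at Most a Logarithmic Factor over Linear Precoding in MIMO B-MAC Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much rate can be lost when dirty paper coding (DPC) and successive interference cancellation (SIC) are replaced by linear processing with time sharing. For a broadcast or multiaccess channel with $K$ single-antenna users and equal rate targets, the worst-case ratio of capacity to the best linear rate is $(4+o(1))\ln K$. For the sum rate with $M$ base station antennas, the worst-case ratio lies between $\ln M$ and $\ln M+5$. The previous guarantees valid for all channels were linear in $K$ and $M$. The upper bounds extend to unequal targets, multi-antenna users and networks of interfering cells. They are achieved by zero-forcing, with the active streams drawn from a determinantal distribution.

## I. Introduction

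### A. System Setup and Problem Statement

A B-MAC network [1] consists of multiple-input multiple-output (MIMO) broadcast channels (BC) and multiaccess channels (MAC) that interfere with each other. A transmitter may remove interference among its own links by DPC [2], and a receiver may do so by SIC. Liu, Liu, Xiang and Luo [1] optimize such networks under rate constraints, for a given pattern of cancellation, and search for good encoding and decoding orders.

Practical downlinks use linear precoding instead of DPC. This raises a question that comes before any optimization: how much can cancellation gain, with the best orders and covariances? For a single cell, this asks how far linear processing can fall below Shannon capacity. We answer the question in the worst case over all channels and powers.

### B. Related Works

DPC achieves the capacity region of the MIMO BC [4], which equals that of the reverse MAC [3]. Jindal and Goldsmith [5] bounded the ratio of sum capacity to the time division rate by $\min(M,K)$, and raised the question of the corresponding ratio for beamforming. Their bound, and the obvious factor $K$ for equal rates, are the best guarantees for linear precoding on arbitrary channels that we know of.

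Sharper results need assumptions. The loss is a constant offset for a fixed full-rank channel at high power [6], and is asymptotically negligible with many i.i.d. users [7]. Over all channels the additive loss is unbounded [8]. On the algorithmic side, max-min beamforming without scheduling is tractable for single-antenna users [9] and NP-hard in MIMO interference channels [10].

We borrow several ideas. The identity behind Lemma 3 is familiar from volume sampling [13]. Determinantal distributions [12] have been proposed for wireless scheduling [14]. The proof of Theorem 2 parallels the single-price argument for revenue maximization [15], and the quantities $U_j$ in Lemma 6 are the Vickrey utilities of a position auction [16].

### C. Contribution

- *Guarantee under rate constraints.* Linear processing delivers every link's rate up to a factor $4\ln D+11$ at the same average power, where $D$ depends only on the proportions of the rates and the ranks of the links (Theorem 1). For $K$ single-antenna users with equal rates, $D=K$.
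- *Guarantee for the sum rate.* The factor is at most $\ln M+5$. In a single cell it is also at most $\ln\ln(e+\mathrm{SNR})+3$ (Theorem 2).
- *Matching channels.* Both leading terms, $4\ln K$ and $\ln M$, are exact (Theorem 3). In particular, no constant bounds the gain of DPC over beamforming.
- *Algorithm.* The schedule is explicit, and gives an approximation algorithm for linear precoding with time sharing (Remark 3).

Section II defines the rate regions, and Section III reduces the problem to one cell. Section IV gives the algorithm and its guarantees. Section V gives the worst-case channels, and Section VI concludes. The longer proofs are in the Appendix.

## II. System Model and Problem Formulation

### A. Definition of the Achievable Rate Regions

There are $L$ links, and the receiver of link $l$ observes

$$\mathbf y_l=\sum_{k=1}^L\mathbf H_{l,k}\mathbf x_k+\mathbf n_l,\qquad \mathbf x_k\sim\mathcal{CN}(0,\mathbf\Sigma_k),\quad \mathbf n_l\sim\mathcal{CN}(0,\mathbf I).$$

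Several links may share a physical transmitter or receiver. Put $m_l=\operatorname{rank}\mathbf H_{l,l}$.

A binary coupling matrix $\mathbf\Phi$ with zero diagonal records which interference is left uncancelled. The rate of link $l$, in nats, is

$$\mathcal I_l(\mathbf\Sigma,\mathbf\Phi)=\ln\det\big(\mathbf I+\mathbf H_{l,l}\mathbf\Sigma_l\mathbf H_{l,l}^\dagger\mathbf\Omega_l^{-1}\big),\qquad \mathbf\Omega_l=\mathbf I+\sum_k\mathbf\Phi_{l,k}\mathbf H_{l,k}\mathbf\Sigma_k\mathbf H_{l,k}^\dagger .$$

Let $\mathbf\Phi^0$ have all off-diagonal entries equal to one, so that no link cancels another.

Time sharing is described by a random slot index $\theta$ with finitely many values. Power is constrained on average:

$$\mathbb E\sum_l\operatorname{Tr}\mathbf\Sigma_l^\theta\le P. \tag{1}$$

**Definition 1.** The *linear region* $\mathcal L(P)$ is the set of $\mathbf R\ge0$ with $R_l\le\mathbb E\,\mathcal I_l(\mathbf\Sigma^\theta,\mathbf\Phi^0)$ for all $l$, for some $\mathbf\Sigma^\theta$ satisfying (1).

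**Definition 2.** A *cell* is the set of links ending at one physical receiver. Given $\mathbf\Sigma$, let $\mathbf N_j$ be the covariance of the noise plus the signals of all other cells at receiver $j$. A vector $\mathbf R\ge 0$ is *decodable* under $\mathbf\Sigma$ if, for every cell $j$ and every subset $S$ of its links,

$$\sum_{l\in S}R_l\le\ln\det\Big(\mathbf I+\mathbf N_j^{-1}\sum_{l\in S}\mathbf H_{l,l}\mathbf\Sigma_l\mathbf H_{l,l}^\dagger\Big). \tag{2}$$

The *uplink region* $\mathcal U(P)$ is the set of means $\mathbb E\,\mathbf R^\theta$, where $\mathbf R^\theta$ is decodable under $\mathbf\Sigma^\theta$ and (1) holds.

The reverse network has all links reversed and channel matrices $\mathbf H_{k,l}^\dagger$. The *downlink region* $\mathcal D(P)$ is the uplink region of the reverse network. Its cells are the sets of links with a common transmitter in the original network.

SIC in any order gives decodable rates. By Lemma 1 below, $\mathcal D(P)$ contains the rates achieved by DPC in any order.

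### B. Problem Formulation

For rate targets $\mathbf R^0$, the feasibility optimization problem (**FOP**) of [1] seeks the largest $\alpha$ such that $\alpha\mathbf R^0$ lies in a given region. We compare its optimum over $\mathcal L(P)$ with its optimum over $\mathcal U(P)$ or $\mathcal D(P)$.

Links with zero rate are silenced and ignored. For a rate vector $\mathbf R$ and a cell $j$, define

$$C_j=\sum_{l\in j}R_l,\qquad \mu_j=\min_{l\in j}\frac{R_l}{m_l},\qquad D_j=\frac{C_j}{\mu_j}\ge1. \tag{3}$$

The number $D_j$ does not change when $\mathbf R$ is scaled.

We also define two worst-case ratios, as suprema over all nondegenerate BCs and all powers:

- $\Gamma_K$ is the ratio of the largest common rate in the capacity region to the largest common rate in $\mathcal L(P)$, for $K$ single-antenna users.
- $\Gamma^{\rm sum}_M$ is the ratio of sum capacity to the largest sum rate in $\mathcal L(P)$, for $M$ transmit antennas.

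## III. Preliminaries

### A. Rate Duality

**Lemma 1** ([1, Theorem 1]). *For any $\mathbf\Sigma$ and $\mathbf\Phi$, the reverse network has covariances of the same total power whose rates under $\mathbf\Phi^T$ are at least $\mathcal I_l(\mathbf\Sigma,\mathbf\Phi)$ for all $l$.*

Since $\mathbf\Phi^0$ is symmetric, applying Lemma 1 in each slot shows that a network and its reverse have the same linear region. It therefore suffices to treat the uplink.

For a single cell, $\mathcal U(P)$ is the capacity region of the MAC, and $\mathcal D(P)$ is that of the BC [3], [4]. In that case (2) is concave in $\mathbf\Sigma$, so one slot suffices.

### B. Streams and Zero-Forcing Schedules

Fix $\mathbf\Sigma$ and a cell $j$. Decompose each link of the cell into streams, $\mathbf\Sigma_l=\sum_{i}\mathbf t_i\mathbf t_i^\dagger$, and put

$$\mathbf v_i=\mathbf N_j^{-1/2}\mathbf H_{l,l}\mathbf t_i.$$

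After a unitary rotation of the decomposition, at most $m_l$ of the vectors $\mathbf v_i$ of link $l$ are nonzero. We discard the other streams. For a set $S$ of streams, write

$$f(S)=\ln\det\Big(\mathbf I+\sum_{i\in S}\mathbf v_i\mathbf v_i^\dagger\Big).$$

The right side of (2) is $f$ evaluated on the streams of the links concerned.

**Definition 3.** A *zero-forcing schedule* is a random pair $(A,\boldsymbol\beta)$ with finitely many values. Here $A$ is a set of streams with linearly independent vectors. The power multipliers $\beta_i\ge0$ vanish outside $A$ and satisfy $\mathbb E\beta_i\le1$.

Let $d_i(A)$ be the distance from $\mathbf v_i$ to the span of the other vectors of $A$. The schedule gives stream $i$ the rate $\mathbb E\ln(1+\beta_id_i(A)^2)$, and gives a link the sum of the rates of its streams. Let $\mathcal Z$ be the set of nonnegative link rate vectors dominated by those of some schedule.

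Schedules can be mixed, so $\mathcal Z$ is convex.

**Lemma 2.** *Choose a point of $\mathcal Z$ in every cell. These rates are achieved simultaneously under $\mathbf\Phi^0$ by time sharing, with the mean covariance of each link $l$ at most $\mathbf\Sigma_l$.*

*Proof.* Let the cells run their schedules independently. Link $l$ uses the covariance $\sum_i\beta_i\mathbf t_i\mathbf t_i^\dagger$, whose mean is at most $\mathbf\Sigma_l$. Hence the covariance $\tilde{\mathbf N}_j$ of noise and out-of-cell signals is independent of the schedule of cell $j$, and $\mathbb E\tilde{\mathbf N}_j\preceq\mathbf N_j$.

For $i\in A$, take $\mathbf u_i$ orthogonal to the other vectors of $A$, with $\mathbf u_i^\dagger\mathbf v_i=1$ and $\|\mathbf u_i\|=1/d_i(A)$. The filter $\mathbf N_j^{-1/2}\mathbf u_i$ gives the signal-to-interference-plus-noise ratio (SINR) $\beta_i/y_i$, where

$$y_i=\mathbf u_i^\dagger\mathbf N_j^{-1/2}\tilde{\mathbf N}_j\mathbf N_j^{-1/2}\mathbf u_i,\qquad \mathbb E[y_i\mid A,\boldsymbol\beta]\le d_i(A)^{-2}.$$

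The function $\ln(1+\beta/y)$ is convex and decreasing in $y$, so Jensen's inequality gives each stream its promised rate. The streams are independent, so $\mathcal I_l$ is at least the sum of the rates of the streams of link $l$. ∎

## IV. Scheduling Algorithm and Its Guarantees

### A. Determinantal Zero-Forcing

Take a set $T$ of streams in one cell, with thresholds $x_i\ge0$. Define

$$c_i=e^{-x_i},\qquad \mathbf Q=\sum_{i\in T}c_i\mathbf v_i\mathbf v_i^\dagger,\qquad \ell_i(\mathbf x)=c_i\mathbf v_i^\dagger(\mathbf I+\mathbf Q)^{-1}\mathbf v_i\in(0,1). \tag{4}$$

Let $\mathbf G_A$ be the Gram matrix of the vectors of $A$, with $\det\mathbf G_\emptyset=1$.

**Table I. Algorithm Z (Determinantal Zero-Forcing)**

| Step | Operation in each slot |
|---|---|
| 1 | Draw $A\subseteq T$ with probability $\pi(A)=\det\mathbf G_A\prod_{i\in A}c_i\big/\det(\mathbf I+\mathbf Q)$. |
| 2 | Send each stream $i\in A$ with multiplier $\beta_i=1/\ell_i(\mathbf x)$, and silence the rest. |
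| 3 | Zero-force at the receiver. For a downlink, transform the slot by Lemma 1. |

**Lemma 3.** *Algorithm Z is a zero-forcing schedule, and it gives stream $i$ a rate of at least $\ell_i(\mathbf x)\ln(1+e^{x_i})$.*

*Proof.* By the Cauchy–Binet formula,

$$\det(\mathbf I+\mathbf Q)=\sum_{A\subseteq T}\det\mathbf G_A\prod_{i\in A}c_i.$$

So $\pi$ is a distribution on linearly independent sets. Applying $c_i\,\partial/\partial c_i$ to the logarithm of this identity gives $\Pr(i\in A)=\ell_i$. Thus $\mathbb E\beta_i=1$.

If $i\in A$ and $\pi(A)>0$, then $\pi(A)=c_i\,d_i(A)^2\,\pi(A\setminus\{i\})$. Summing over such $A$ gives

$$\mathbb E\big[\mathbf 1_{\{i\in A\}}\,d_i(A)^{-2}\big]\le c_i.$$

Given $i\in A$, the mean of $1/(\beta_id_i(A)^2)$ is therefore at most $c_i$. Jensen's inequality for $\ln(1+1/y)$ completes the proof. ∎

We will use one more fact:

$$\sum_{i\in T}\ell_i\le\tfrac12\quad\Longrightarrow\quad c_i\|\mathbf v_i\|^2\le2\ell_i\ \text{ for all } i\in T. \tag{5}$$

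Indeed, $\sum_i\ell_i=\operatorname{Tr}\,\mathbf Q(\mathbf I+\mathbf Q)^{-1}$, so the hypothesis forces $\mathbf Q\preceq\mathbf I$.

### B. Choice of the Thresholds

Give the streams of $T$ weights $w_i>0$. A weighted sum of decodable rates is bounded by

$$W=\int_0^\infty f(\{i\in T:w_i\ge\tau\})\,d\tau .$$

SIC attains this bound by decoding the heavier links last. We imitate that priority by giving heavier streams lower thresholds. For $s\ge0$, put

$$x_i(s)=\frac{s}{w_i^2},\qquad \ell_i(s)=\ell_i(\mathbf x(s)),\qquad h(s)=\sum_{i\in T}\frac{\ell_i(s)}{w_i}. \tag{6}$$

The next lemma is the main step. It shows that the imitation loses at most a factor of two.

**Lemma 4.** $\displaystyle W\le2\int_0^\infty h(s)\,ds$.

*Proof.* Fix $\tau>0$ and let $S=\{i\in T:w_i\ge\tau\}$. Let $\mathbf Q_S$ and $\ell_i^S(s)$ be defined by (4) with $S$ in place of $T$.

As $s$ goes from $0$ to $\infty$, the function $\ln\det(\mathbf I+\mathbf Q_S)$ falls from $f(S)$ to $0$. Differentiating it gives

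$$f(S)=\int_0^\infty\sum_{i\in S}w_i^{-2}\ell_i^S(s)\,ds .$$

Since $\mathbf Q_S\preceq\mathbf Q$, we have $\ell_i^S\ge\ell_i$ for $i\in S$. For the same reason,

$$\sum_{i\in S}\ell_i^S=\operatorname{Tr}\big(\mathbf I-(\mathbf I+\mathbf Q_S)^{-1}\big)\le\operatorname{Tr}\big(\mathbf I-(\mathbf I+\mathbf Q)^{-1}\big)=\sum_{i\in T}\ell_i .$$

Thus the differences $\ell_i^S-\ell_i$, for $i\in S$, are nonnegative and sum to at most $\sum_{i\in T\setminus S}\ell_i$. On $S$ we have $w_i^{-2}\le\tau^{-2}$, so

$$\sum_{i\in S}w_i^{-2}\ell_i^S\le\sum_{i\in S}w_i^{-2}\ell_i+\tau^{-2}\sum_{i\in T\setminus S}\ell_i=\sum_{i\in T}\min(w_i^{-2},\tau^{-2})\,\ell_i .$$

Integrate over $s$ and $\tau$, and use $\int_0^\infty\min(w^{-2},\tau^{-2})\,d\tau=2/w$. ∎

**Lemma 5.** *Let $V>0$. Suppose that $w_i\le b$ on $T$, and that for $0\le s\le2bV$,*

$$\sum_{i\in T}w_i\,\ell_i(s)\ln\big(1+e^{x_i(s)}\big)\le V \tag{7}$$

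*and $h(s)\le B$, where $2bB\ge1$. Then*

$$W\le2V\Big(\ln(2bB)+1+\frac2{\ln2}\Big).$$

*Proof.* Put $s_0=V/B$ and $s_1=2bV$. The integral of $h$ over $[0,s_0]$ is at most $V$.

Since $\ln(1+e^x)\ge x$, (7) gives $h(s)\le V/s$. The integral over $[s_0,s_1]$ is thus at most $V\ln(2bB)$.

At $s_1$ we have $\sum_i\ell_i\le b\,h(s_1)\le\frac12$. Using $\ell_i\le c_i\|\mathbf v_i\|^2$, then (5), then (7), we get

$$\int_{s_1}^\infty h(s)\,ds\le\sum_iw_i\|\mathbf v_i\|^2e^{-x_i(s_1)}\le2\sum_iw_i\ell_i(s_1)\le\frac{2V}{\ln2}.$$

Now apply Lemma 4. ∎

### C. Guarantee under Rate Constraints

**Theorem 1.** *Let $\mathbf R$ belong to $\mathcal U(P)$ or $\mathcal D(P)$ of any B-MAC network.*

1. *Dividing the rates of each cell $j$ by $4\ln D_j+11$ gives a vector in $\mathcal L(P)$.*
2. *If $\mathbf R$ is obtained with one slot, the divisor $4\ln\max(C_j,1)+16$ can be used instead. This covers every point of the capacity region of a MIMO BC or MAC.*

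The proof is in Appendix A.

**Corollary 1.** *The optimum of **FOP** over $\mathcal U(P)$ or $\mathcal D(P)$ is at most $\max_j(4\ln D_j+11)$ times its optimum over $\mathcal L(P)$, where $D_j$ is computed from the targets. This factor does not depend on the channel gains, the power, the number of cells, or the encoding and decoding orders.*

**Remark 1 (DPC and SIC together).** Suppose both are used, and no receiver subtracts a signal that was itself dirty paper coded. Among the dirty paper coded links all cancellation is then by DPC, and among the other links it is by SIC. Silencing one class does not hurt the other. Serving each class for half of the time extends Theorem 1 to this case, with the divisors doubled.

**Remark 2 (other power constraints).** In the uplink, Lemma 2 does not increase the mean covariance of any link. Individual and per-antenna constraints are therefore preserved.

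For DPC, the same holds for the mean covariance $\mathbf S_j$ of each transmitter, up to $\varepsilon\mathbf I$ for any $\varepsilon>0$. Indeed, [1, Theorem 1] also holds with total power replaced by $\sum_j\operatorname{Tr}\mathbf W_j\mathbf S_j$, where $\mathbf W_j\succ0$ becomes the noise covariance of reverse receiver $j$. So for every such weighting, some linear strategy has the promised rates and no larger weighted power. The mean covariances of these strategies form a convex set, and separation gives the claim.

**Remark 3 (computation).** Consider one cell and one slot. Scale any weight vector so that $\mathbf w\cdot\mathbf R=4\ln D+10.2$. Appendix A shows that one of the following has a guaranteed weighted rate above $1$:

- a single stream sent alone;
- Algorithm Z on the streams of weight at least $1/C$, with thresholds (6), for some $s\le2/\mu$.

Rounding $s$ down to a multiple of $\delta/C^2$ moves each $x_i$ by at most $\delta$. This multiplies the bound of Lemma 3 by at least $e^{-2\delta}$, so $2CD/\delta+1$ values of $s$ suffice.

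This is the oracle required by fractional covering algorithms [17], which return a mixture of polynomially many schedules. The set $A$ can be sampled in polynomial time [12], and capacity-achieving covariances solve a convex program. Hence, for a MIMO BC or MAC, the guarantee of Corollary 1 is attained in time polynomial in the size of the channel, $C$ and $D$.

### D. Guarantee for the Sum Rate

**Theorem 2.** *Let $\mathbf R$ belong to $\mathcal U(P)$ or $\mathcal D(P)$, and let the base station of cell $j$ have $M_j$ antennas. Some vector in $\mathcal L(P)$ has total rate at least $C_j/(\ln M_j+5)$ in every cell $j$.*

*For a single BC or MAC, the divisor $\ln\ln(e+\mathrm{SNR})+3$ can be used instead, where $\mathrm{SNR}=P\max_l\|\mathbf H_{l,l}\|^2$.*

The proof is in Appendix B.

## V. Worst-Case Channels

We use MACs with $K$ single-antenna users, $K$ receive antennas and $P=K$. By Section III-A, the reverse BCs have the same ratios.

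Let $a(r,k)$, for $1\le r,k\le K$, be positive and nonincreasing in $r$. For $k>k'$, assume that $a(r,k)-a(r,k')$ is nonnegative and nonincreasing in $r$. The gain from user $k$ to antenna $r$ is

$$g_{rk}\,e^{t\,a(r,k)/2},$$

where the $g_{rk}$ are fixed numbers, algebraically independent over $\mathbb Q$. For a sequence of users $k_1>\dots>k_n$, put

$$U_j=\sum_{i=j}^n\big[a(i,k_i)-a(i,k_{i+1})\big],\qquad\text{where } a(\cdot,k_{n+1})=0. \tag{8}$$

**Lemma 6.** *As $t\to\infty$ with everything else fixed, the following hold.*

1. *With unit powers, the right side of (2) for $S=\{k_1>\dots>k_n\}$ is at least $t\sum_ia(i,k_i)-O(1)$.*
2. *For $\mathbf w\ge0$, every $\mathbf R\in\mathcal L(K)$ satisfies*
$$\mathbf w\cdot\mathbf R\le t\max_{k_1>\dots>k_n}\sum_jw_{k_j}U_j+O(1).$$

The proof is in Appendix C. Two choices of $a$ show that the leading terms in Theorems 1 and 2 cannot be improved.

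**Theorem 3.** *The worst-case ratios satisfy*

$$(4-o(1))\ln K\le\Gamma_K\le4\ln K+11,\qquad\qquad \sum_{r=1}^M\frac1r\le\Gamma_M^{\rm sum}\le\ln M+5 .$$

The proof is in Appendix D.

**Remark 4.** For unequal targets, $D$ cannot be replaced by $K$. Take one receive antenna and power gains $e^{t\gamma^k}$, with $\gamma>1$. SIC gives user $k$ a rate of at least $t(\gamma^k-\gamma^{k-1})-O(1)$. Without cancellation, at most one user per slot has SINR above $1$, so $\sum_kR_k/(t\gamma^k)\le1+o(1)$. The gain is asymptotically at least $K(1-1/\gamma)$, which approaches $K$ for large $\gamma$.

## VI. Conclusion

In the worst case, capacity exceeds the best linear rate by a factor $(4+o(1))\ln K$ for equal rates, and by $\ln M+O(1)$ for the sum rate. Zero-forcing with a determinantal schedule meets both bounds. It does so in every cell of an interference network at once.

The results have three limits. First, the additive constants are not optimized, so the bounds improve on the factors $K$ and $M$ only for $K\ge24$ and $M\ge7$. Second, with several cells the benchmark treats out-of-cell signals as noise. This is close to capacity in certain regimes [11], but not in general. Third, the lower bounds concern Definition 1. We have not shown that they persist under improper signaling or linear precoding across several channel uses. The upper bounds hold for those larger classes too.

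## Appendix

### A. Proof of Theorem 1

By Lemmas 1 and 2, it suffices to treat one uplink cell, whose index we drop. Write $\mathbf R=\mathbb E\,\mathbf R^\theta$. Let $\mathcal Z_\theta$ be the set of Definition 3 in slot $\theta$, and put

$$V_\theta(\mathbf w)=\sup_{\mathbf z\in\mathcal Z_\theta}\mathbf w\cdot\mathbf z.$$

The Minkowski average $\mathbb E\,\mathcal Z_\theta$ is convex and closed under lowering rates. Its support function on $\mathbf w\ge0$ is $\mathbb E\,V_\theta(\mathbf w)$.

Let $\rho$ be the claimed divisor. We find $\rho'<\rho$ such that

$$\mathbf w\ge0,\quad\mathbb E\,V_\theta(\mathbf w)\le1\quad\Longrightarrow\quad\mathbf w\cdot\mathbf R\le\rho'. \tag{9}$$

By separation, $\mathbf R/\rho'$ then lies in the closure of $\mathbb E\,\mathcal Z_\theta$, so $\mathbf R/\rho$ lies in the set itself. Applying Lemma 2 in each slot finishes the proof.

Give each stream the weight of its link. For any set of links with positive weights, let $T$ be the set of their streams in slot $\theta$. Summing over these links, (2) gives

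$$\sum_lw_lR_l^\theta=\int_0^\infty\sum_{l:\,w_l\ge\tau}R_l^\theta\,d\tau\le W. \tag{10}$$

By Lemma 3, condition (7) holds with $V=V_\theta(\mathbf w)$. If $V_\theta(\mathbf w)=0$, then $T$ is empty and $W=0$.

*Part 1.* We have $R_l^\theta\le\sum_{i\in l}\ln(1+\|\mathbf v_i\|^2)$, and sending one stream alone is a schedule. Hence $w_lR_l^\theta\le m_lV_\theta(\mathbf w)$. Taking means gives $w_l\le m_l/R_l\le1/\mu$.

The links with $w_l<1/C$ contribute at most $1$ to $\mathbf w\cdot\mathbf R$.

Let $T$ consist of the streams of the other links. There are at most $\sum_lm_l\le C/\mu$ of them, so $h\le C^2/\mu$. Apply Lemma 5 in each slot with $b=1/\mu$ and $B=C^2/\mu$, so that $2bB=2D^2$. With (10), this gives

$$\mathbf w\cdot\mathbf R\le1+2\Big(\ln(2D^2)+1+\frac2{\ln2}\Big)<4\ln D+10.2 .$$

*Part 2.* There is one slot, and (7) holds with $V=1$. Put $\bar C=\max(C,1)$ and split the links into three groups.

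The links with $w_l<1/\bar C$ contribute at most $1$.

For the links with $w_l>3$, apply Lemma 3 to their streams with $\mathbf x=0$. This gives $\sum_iw_i\ell_i\le1/\ln2$, and hence $\sum_i\ell_i\le1/(3\ln2)<\frac12$. By (5), these links contribute at most

$$\sum_iw_i\|\mathbf v_i\|^2\le2\sum_iw_i\ell_i\le\frac2{\ln2}.$$

For the remaining links, $1/w_i\le\bar C^2w_i$, so (7) gives $h\le\bar C^2/\ln2$. Apply Lemma 5 with $b=3$ and $B=\bar C^2/\ln2$. Altogether,

$$\mathbf w\cdot\mathbf R\le1+\frac2{\ln2}+2\Big(\ln\frac{6\bar C^2}{\ln2}+1+\frac2{\ln2}\Big)<4\ln\bar C+15.98 .$$

This proves (9) in both parts. ∎

### B. Proof of Theorem 2

Again it suffices to treat one uplink cell in one slot. Let $V$ be the supremum of the total rate over $\mathcal Z$. We may assume $V>0$.

Let $\lambda_1,\dots,\lambda_M$ be the eigenvalues of $\sum_i\mathbf v_i\mathbf v_i^\dagger$. With all thresholds equal to $x$,

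$$\sum_i\ell_i=\phi(x):=\sum_{r=1}^M\frac{\lambda_r}{\lambda_r+e^x}.$$

Lemma 3 gives $\phi(x)\le V/\ln(1+e^x)\le V/x$. By (2), the total decodable rate is at most

$$\sum_r\ln(1+\lambda_r)=\int_0^\infty\phi(x)\,dx.$$

If $e^y\ge\max_r\lambda_r$, then

$$\int_y^\infty\phi(x)\,dx\le e^{-y}\sum_r\lambda_r\le2\phi(y)\le\frac{2V}{\ln(1+e^y)}. \tag{11}$$

First take $y=2V$. Then $\phi(y)\le\frac12$, so (11) applies. Use $\phi\le M$ on $[0,V/M]$ and $\phi\le V/x$ on $[V/M,2V]$. This gives

$$\int_0^\infty\phi\le V\Big(1+\ln(2M)+\frac2{\ln2}\Big)<V(\ln M+5).$$

For a single cell, $\lambda_r\le\mathrm{SNR}$, so we may instead take $y=\ln(e+\mathrm{SNR})$. Splitting the integral at $1$ and $y$ gives

$$\int_0^\infty\phi\le V\Big(\frac1{\ln2}+\ln y+\frac2{\ln(1+e)}\Big)<V(\ln y+3).$$

The final inequalities are strict, so some schedule attains each claimed rate. ∎

### C. Proof of Lemma 6

Each minor of the channel matrix is a sum of exponentials in $t$. The coefficient of the largest exponential is a signed sum of distinct monomials in the $g_{rk}$, and so is nonzero. Hence the logarithm of the squared modulus of the minor equals $t$ times the largest weight of a perfect matching of its rows and columns, up to $O(1)$.

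Let $\mathbf h_k$ be the channel of user $k$, and $p_k$ its power. Users with $p_k=0$ are omitted. The Cauchy–Binet formula has at most $4^K$ nonnegative terms, so

$$F(S):=\ln\det\Big(\mathbf I+\sum_{k\in S}p_k\mathbf h_k\mathbf h_k^\dagger\Big)=\max\sum_{(r,k)}\big(t\,a(r,k)+\ln p_k\big)+O(1). \tag{12}$$

The maximum is over all partial matchings of antennas to users in $S$, including the empty one. The error is uniform in $S$ and in the powers. This proves part 1.

For part 2, let $E$ be the set of all users. In one slot, the rate of user $k$ under $\mathbf\Phi^0$ is $F(E)-F(E\setminus\{k\})$.

By the assumptions on $a$ and an exchange argument, some optimal matching for $E$ assigns antennas $1,\dots,n$ to users $k_1>\dots>k_n$, in that order. By (12), an unmatched user has rate $O(1)$.

If $k_j$ is removed, we can move each $k_{i+1}$ with $i\ge j$ to antenna $i$. This lowers the value of the matching by exactly $tU_j+\ln p_{k_j}$. So user $k_j$ has rate at most

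$$tU_j+\ln p_{k_j}+O(1).$$

Multiply by the weights, sum over users and average over slots. The power terms contribute $O(1)$, because $\mathbb E\ln(1+p_k)\le\ln(1+K)$. ∎

### D. Proof of Theorem 3

The upper bounds follow from Theorem 1 with $D=K$, and from Theorem 2.

*Sum rate.* Take $K=M$ and $a(r,k)=1/r$. By part 1 of Lemma 6, the sum capacity is at least $t\sum_{r\le M}1/r-O(1)$. In (8), every $U_j$ equals $1/n$, so the linear sum rate is at most $t+O(1)$. Let $t\to\infty$.

*Equal rates.* For an integer $X\ge1$, take

$$a(r,k)=X\ln\Big(1+\frac{X+k}{rX}\Big),\qquad w_k=\frac1{X+k}.$$

For $k>k'$, the difference is

$$a(r,k)-a(r,k')=X\ln\frac{rX+X+k}{rX+X+k'}.$$

It is nonnegative and nonincreasing in $r$, so Lemma 6 applies. It is also at most $(k-k')/r$.

*Step 1: the capacity.* Take users $k_1>\dots>k_n$ and put $N=X+n+1$. Then $X+k_r\ge N-r$. Using $\ln(1+u)\ge u/(1+u)$,

$$\sum_{r=1}^na(r,k_r)\ge\sum_{r=1}^n\frac{N-r}{r+N/X}\ge N\ln\Big(1+\frac{nX}{X+N}\Big)-n .$$

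If $n\ge X$, then $X+N\le4n$, and the right side is at least $n\ln(X/4)-n$. If $n<X$, then $X+N\le3X$, and by concavity the right side is at least

$$X\ln(1+n/3)-n\ge n\ln(1+X/3)-n.$$

In both cases it is at least $n(\ln X-3)$. By (2), the capacity region therefore contains the common rate

$$t(\ln X-3)-O(1). \tag{13}$$

*Step 2: the linear rate.* Fix $k_1>\dots>k_n$. Put $\nu_j=X+k_j$, $\eta_j=U_j/\nu_j$ and $\nu_{n+1}=U_{n+1}=0$. By (8) and the bound $a(n,k_n)\le\nu_n/n$,

$$0\le j\,(U_j-U_{j+1})\le\nu_j-\nu_{j+1}\qquad(1\le j\le n). \tag{14}$$

Summing (14) from $j$ to $n$ gives $jU_j\le\nu_j$, that is, $j\eta_j\le1$.

For $j<n$, put $z=j\eta_j\in(0,1]$ and $q=U_{j+1}/U_j\in(0,1]$. By (14), $\nu_{j+1}\le\nu_j(1-z+zq)$. Hence

$$j(\eta_j-\eta_{j+1})\le\frac{z(1-z)(1-q)}{1-z+zq}\le\frac{1-q}{(1+\sqrt q)^2}=\tanh\Big(\frac14\ln\frac1q\Big)\le\frac14\ln\frac{U_j}{U_{j+1}} .$$

The second inequality is the Cauchy–Schwarz bound $1-z+zq\ge z(1-z)(1+\sqrt q)^2$. Summation by parts now gives, for $1\le J\le n$,

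$$\sum_{j\le J}\eta_j=J\eta_J+\sum_{j<J}j(\eta_j-\eta_{j+1})\le1+\frac14\ln\frac{U_1}{U_J}. \tag{15}$$

Let $\Lambda=\ln(K+2)$. Since $a$ is nonincreasing in $r$, we have $U_1\le a(1,k_1)\le X\Lambda$. Apply (15) to the indices with $U_j\ge1/\Lambda$, which form an initial segment. The other indices contribute at most $\Lambda^{-1}\sum_kw_k\le1$. Thus

$$\sum_jw_{k_j}U_j=\sum_j\eta_j\le2+\frac14\ln X+\frac12\ln\Lambda. \tag{16}$$

*Step 3: the ratio.* We have $\sum_kw_k\ge\ln K-\ln(X+1)$. Combine this with (13), (16) and part 2 of Lemma 6, and let $t\to\infty$:

$$\Gamma_K\ge\frac{(\ln X-3)\,\big(\ln K-\ln(X+1)\big)}{2+\frac14\ln X+\frac12\ln\ln(K+2)} .$$

With $X=\lceil e^{\sqrt{\ln K}}\rceil$, the right side is $(4-o(1))\ln K$. ∎
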